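\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Common Complements and Generalized Resolvents]{A Two-Point Criterion for Common Complements and Generalized Resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finitely many subspaces of a separable Hilbert space have a common complement as soon as every two of them have one. More generally, consider an analytic family of subspaces which is injective modulo compact operators, apart from a discrete set of pairs. Over a compact plane set, the family has a common complement if and only if every two of its members do. Over a compact subset of a Stein space or of a compact complex space, a common complement exists if and only if the two-point condition holds on a Stein neighborhood. For families of infinite multiplicity in one variable, the problem is solved without any injectivity assumption. We deduce criteria for the existence of generalized resolvents of analytic operator functions and a formula for the infimum of the spectral radii of the operators $T+BFC$.
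\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are complex and separable, subspaces are closed, and $L(H_1,H_2)$ is the space of bounded operators from $H_1$ to $H_2$. We write $M\dotplus N=H$ if $M\cap N=\{0\}$ and $M+N=H$. A subspace $N$ is a {\sl common complement} of a family $(M_z)_{z\in K}$ if $M_z\dotplus N=H$ for every $z\in K$. Such an $N$ exists precisely when one decomposition of $H$ turns all the $M_z$ into graphs of bounded operators.

Let $A(z)$ be an operator-valued function. A {\sl generalized resolvent} of $A$ on a set $U$ is a function $G(z)$ such that, for all $z,w\in U$,
\begin{equation}\label{gi}
A(z)G(z)A(z)=A(z),\qquad G(z)A(z)G(z)=G(z)
\end{equation}
and
\begin{equation}\label{res}
G(z)-G(w)=G(z)\bigl(A(w)-A(z)\bigr)G(w).
\end{equation}
If the operators $A(z)$ are injective, $G$ is called a {\sl left resolvent}. For $A(z)=zI-T$, equation (\ref{res}) is the usual resolvent identity. The theorems of Allan \cite{All} and Shubin \cite{Shu} give analytic solutions of (\ref{gi}), by providing complements of $\ker A(z)$ and $\ran A(z)$ which move analytically. Equation (\ref{res}) requires complements which do not move at all.

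The question of when such complements exist originates with Saphar \cite{Sap} and with Apostol and Clancey \cite{ApCl}. For $zI-T$, left resolvents near compact subsets of the left resolvent set are constructed in \cite[Proposition 9.17]{AFHV}. Badea and Mbekhta \cite{BaMb} extended this to generalized resolvents and used it to compute the infimum of the spectral radii of the generalized inverses of $T$. The restriction to compact sets is necessary. This was shown for abstract families by Douady (see \cite{Sap}, \cite{Gol}) and for $zI-T$ by Golovanov \cite{Gol}, who also obtains positive results in Banach spaces. The existence theorems just mentioned use the special form of the function $zI-T$.

For general subspaces, the case of two is already nontrivial. It was settled by Lauzon and Treil \cite{LaTr}, after work of Longstaff and Panaia \cite{LoPa}; see also \cite{AnCh}, \cite{Bra}. Larger families have been treated when the subspaces have finite codimension \cite{Noe} or are Lagrangian \cite{PiTa}. We know of no earlier criterion for three arbitrary subspaces.

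This paper has two parts. The first (section 2) presents a criterion of Helly type and its consequences. For a finite family, a common complement exists if it exists for each pair. The same is true for an analytic family over a compact plane set, provided that, locally, only finitely many pairs of its members are compact perturbations of each other. In several variables there is exactly one further requirement: the two-point condition has to hold on a Stein neighborhood. Examples show that none of these hypotheses can be omitted.

The second part (section 3) contains the construction. We show that a complement which moves analytically can be replaced by a fixed one in a larger Hilbert space. As in the extension theorem of \cite[section 3]{BaMb}, cokernels are filled by means of eigenvectors of backward shifts. The new point is that the added space carries copies of the given family, taken modulo compact operators, and that the cokernel created by these copies is filled in the same step. Voiculescu's theorem then allows us to remove the added space.

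\section{Common complements and generalized resolvents}

\subsection{Pairs of subspaces}

Let $P_M$ be the orthogonal projection onto $M$. The set $\Gr(H)$ of all subspaces of $H$, with the distance $\|P_M-P_{M'}\|$, is a complex Banach manifold. If $M\dotplus N=H$, the complements of $N$ form an open set, and writing them as graphs identifies this set with $L(M,N)$. In particular, a common complement of a compact family is a complement of every subspace sufficiently close to the family.

We write $M\prec M'$ if $(I-P_{M'})P_M$ is compact. We write $M\sim M'$ if $P_M-P_{M'}$ is compact, or equivalently if $M\prec M'$ and $M'\prec M$. The theorem of Lauzon and Treil \cite[Theorem 0.1 and Remark 0.5]{LaTr} can be stated as follows (compare \cite{Bra}). The subspaces $M$ and $M'$ have a common complement if and only if
\begin{itemize}
\item[(LT)] either $M\not\prec M'$ and $M'\not\prec M$, or else $M\sim M'$ and $\dim(M\cap M'^{\perp})=\dim(M^{\perp}\cap M')$.
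\end{itemize}

\begin{lem}\label{pairs}
Suppose that every two of the subspaces $M_1,\dots,M_n$ have a common complement.
\begin{itemize}
\item[a)] If $M_i\prec M_j$, then $M_i\sim M_j$.
\item[b)] If $M_j\sim M_1$ for all $j$, then $M_1,\dots,M_n$ have a common complement.
\end{itemize}
\end{lem}

\noindent{\sl Proof.} Part a) is contained in (LT). For b), let $P=P_{M_1}$. By (LT), the operator $P:M_j\to M_1$ is Fredholm of index zero. Choose finite rank operators $R_j:H\to M_1$ such that $(P+R_j)|M_j$ is invertible, and put $\phi_t=P+\sum t_iR_i$ for $t\in\C^n$. Then $((P+R_j)|M_j)^{-1}\phi_t|M_j$ differs from the identity by an operator which is affine in $t$ and has its range in a fixed finite dimensional space. Hence $\phi_t|M_j$ is invertible outside the zero set of a polynomial, and this polynomial is not identically zero. For $t$ outside these $n$ zero sets, $\ker\phi_t$ is a common complement. \qed

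\subsection{The two-point criterion}

Complex spaces are assumed to be reduced and second countable. An {\sl analytic family} on a complex space $Y$ is a holomorphic map $z\mapsto M_z$ from $Y$ to $\Gr(H)$. Equivalently, $M_z$ is locally the range of an analytic function whose values are idempotents, or of one whose values are bounded below. We abbreviate $P_{M_z}$ to $P_z$.

The family is called {\sl essentially injective} if each compact subset of $Y$ contains only finitely many pairs $z\ne w$ with $M_z\sim M_w$. No condition is placed on its derivative. Our main result is the following.

\begin{thm}\label{main}
Let $(M_z)$ be an essentially injective analytic family on a complex space $Y$, and let $K\subset Y$ be compact. Consider the statements:
\begin{enumerate}
\item[(i)] the subspaces $M_z$, $z\in K$, have a common complement;
\item[(ii)] $K$ has a Stein open neighborhood $\Omega$ such that $M_z$ and $M_w$ have a common complement for all $z,w\in\Omega$.
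\end{enumerate}
Then {\rm (ii)} implies {\rm (i)}. If $Y$ is holomorphically convex, for instance Stein or compact, the two statements are equivalent.
\end{thm}

The proof is given in section 3. Taking for $Y$ a finite set, we get the extension of the Lauzon--Treil theorem to any finite number of subspaces.

\begin{cor}\label{finite}
Subspaces $M_1,\dots,M_n$ of $H$ have a common complement if and only if every two of them satisfy {\rm (LT)}.
\end{cor}

\begin{cor}\label{plane}
Let $(M_z)$ be an essentially injective analytic family on a neighborhood of a compact set $K\subset\C$. The subspaces $M_z$, $z\in K$, have a common complement if and only if every two of them satisfy {\rm (LT)}.
\end{cor}

\noindent{\sl Proof.} The set of pairs $(z,w)$ for which $M_z$ and $M_w$ have a common complement is open. If it contains $K\times K$, it contains $\Omega\times\Omega$ for some open $\Omega\supset K$. Every open subset of $\C$ is Stein. \qed
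\bigskip

For families of infinite multiplicity in one variable, no injectivity hypothesis is needed. The only obstructions are inclusions and the maximum principle.

\begin{thm}\label{ampl}
Let $(M_z)$ be any analytic family on a connected Riemann surface $Y$, and let $K\subset Y$ be compact. The subspaces $M_z\otimes\ell^2$, $z\in K$, have a common complement in $H\otimes\ell^2$ if and only if both of the following hold:
\begin{itemize}
\item[a)] there are no $z,w\in K$ with $M_z\subsetneq M_w$;
\item[b)] every analytic family on a compact connected Riemann surface with values in $\{M_z:z\in K\}$ is constant.
\end{itemize}
\end{thm}

This is also proved in section 3.
\bigskip

\noindent{\bf Example.} Let $l_z\subset\C^3$ be the line spanned by $(z,z^2,1+z^3)$. The map $z\mapsto l_z$ is injective on $\C$, and it extends analytically to the Riemann sphere with $l_\infty=l_0$.

Finitely many of these lines always have a common complement. The lines $l_z$, $|z|\le1$, have none, since $az+bz^2+c(1+z^3)$ always has a zero in the closed unit disc: either $c=0$, or the product of its roots is $-1$. Thus essential injectivity cannot be replaced by injectivity.

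By Corollary \ref{plane}, the subspaces $l_z\otimes\ell^2$ have a common complement over every disc. They have none over $\C$. Indeed, such a complement would also serve for $z=\infty$, and the corresponding idempotents would form a nonconstant analytic function on the sphere. Thus compactness of $K$ cannot be omitted.

The same argument, applied to the subspaces $l\otimes\ell^2$ with $l$ running through all lines of $\C^2$, shows that the word ``Stein'' cannot be omitted from (ii). \qed

\subsection{Generalized resolvents of analytic functions}

We first recall the link between resolvents and complements, which is well known for $zI-T$ (see \cite[Lemma 9.6]{AFHV}).

\begin{lem}\label{link}
A function $A$ whose values have closed range has a generalized resolvent on $U$ if and only if each of the families $(\ker A(z))_{z\in U}$ and $(\ran A(z))_{z\in U}$ has a common complement. If $U$ is open and $A$ is analytic, then every generalized resolvent is analytic.
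\end{lem}

\noindent{\sl Proof.} By (\ref{gi}), $\ker G(z)$ is a complement of $\ran A(z)$ and $\ran G(z)$ is a complement of $\ker A(z)$. Equation (\ref{res}) gives $\ker G(w)\subset\ker G(z)$ and $\ran G(w)\subset\ran G(z)$, so both complements are constant.

Conversely, let $N$ be a common complement of the ranges and $R$ one of the kernels. The unique solution of (\ref{gi}) with kernel $N$ and range $R$ is
$$G(z)=(P_{N^\perp}A(z)|R)^{-1}P_{N^\perp},$$
which is analytic if $A$ is. Since $G(z)A(w)G(w)=G(z)$ and $G(z)A(z)G(w)=G(w)$, it satisfies (\ref{res}). \qed
\bigskip

Call an analytic function $A$ {\sl regular} if (\ref{gi}) has an analytic solution near each point. Its kernels and ranges are then analytic families. Corollary \ref{plane} and Lemma \ref{link} give the following.

\begin{thm}\label{genres}
Let $A$ be regular near a compact set $K\subset\C$. Suppose that each of the families $\ker A(z)$ and $\ran A(z)$ is either constant or essentially injective. Then $A$ has a generalized resolvent on a neighborhood of $K$ if and only if it has one on every two-point subset of $K$.
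\end{thm}

\noindent{\bf Remark.} For $A(z)=zI-T$ and $z\neq w$, one has $\ran A(z)+\ran A(w)=H$. If the ranges have infinite codimension, they are therefore essentially injective and satisfy (LT) automatically. This explains why no two-point condition appears in \cite{AFHV} or \cite{BaMb}. The case of finite codimension, which is included there, is not covered by Theorem \ref{genres}.

For polynomials the two-point condition is a real restriction. Let $J$ be a nonunitary isometry and define $A(z):H\to H^3$ by
$$A(z)h=\bigl((1-z)Jh+zh,\ z(1-z)h,\ z^2(1-z)h\bigr).$$
Each $A(z)$ is bounded below, and $\ran A(0)\subsetneq\ran A(1)$. The map $(h_1,h_2,h_3)\mapsto h_3-wh_2$ vanishes on $\ran A(w)$, and its product with $A(z)$ is $z(1-z)(z-w)I$. Hence $\ran A(z)\not\prec\ran A(w)$ if $z\notin\{0,1,w\}$. If $z\in\{0,1\}$ and $w\notin\{0,1\}$, the same conclusion holds because the second coordinate vanishes on $\ran A(z)$ and is bounded below on $\ran A(w)$. Consequently $A$ has a left resolvent near $K$ exactly when $K$ does not contain both $0$ and $1$. \qed
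\bigskip

In several variables it is the Stein condition which matters. For a tuple $T=(T_1,\dots,T_n)$, let $A(z):H\to H^n$ be the column with entries $z_iI-T_i$. Let $\rho_\ell(T)$ be the set of $z\in\C^n$ for which $A(z)$ is bounded below.

\begin{cor}
Suppose that the images of $I,T_1,\dots,T_n$ in the Calkin algebra commute and span a space of dimension at least three. Then $A$ has a left resolvent near a compact set $K\subset\rho_\ell(T)$ if and only if $K$ is contained in a pseudoconvex open subset of $\rho_\ell(T)$.
\end{cor}

\noindent{\sl Proof.} Let $N$ be a common complement of the ranges over $K$. The set where $P_{N^\perp}A(z):H\to N^\perp$ is invertible lies between $K$ and $\rho_\ell(T)$. It is pseudoconvex, because the norm of the inverse is plurisubharmonic and tends to infinity at its boundary.

For the converse, by (LT) and Theorem \ref{main}, it is enough to exclude $\ran A(w)\prec\ran A(z)$ for distinct $z,w\in\rho_\ell(T)$. Write $\equiv$ for equality modulo compact operators. Such a relation would give $A(w)-A(z)\equiv A(z)R$ for some operator $R$. Put $T_c=\sum c_i(z_iI-T_i)$ for $c\in\C^n$, so that $T_cR\equiv(c\cdot(w-z))I$. Choose $b$ with $b\cdot(w-z)=1$. Whenever $c\cdot(w-z)=0$, we get
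$$T_c\equiv T_cT_bR\equiv T_bT_cR\equiv0 .$$
The span would then have dimension at most two. \qed

\subsection{A spectral radius formula}

If $S_0$ is a left inverse of $T$, the other left inverses are the operators $S_0+F(I-TS_0)$. The formula of \cite{BaMb} for left inverses thus minimizes the spectral radius $r_\sigma$ over a one-sided family of perturbations. We now consider two-sided perturbations, known in control theory as static output feedback.

Let $T\in L(H)$, $B\in L(H_1,H)$ and $C\in L(H,H_2)$. Let $\Lambda$ be the open set of those $z\in\C$ for which the row $(I-zT,\,-B)$ is onto and the column with entries $I-zT$ and $C$ is bounded below. For $z\in\Lambda$ put
\begin{equation}\label{graph}
M_z=\{(u,zCh):(I-zT)h=Bu\}\subset H_1\oplus H_2 .
\end{equation}
The kernel of the row is an analytic family, and $(h,u)\mapsto(u,zCh)$ is bounded below on it. Hence $(M_z)$ is analytic. Where $I-zT$ is invertible, $M_z$ is the graph of $zC(I-zT)^{-1}B$.

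Call a pair $\lambda,\mu\in\C$, not necessarily distinct, {\sl unavoidable} if $\sigma(T+BFC)$ meets $\{\lambda,\mu\}$ for every $F\in L(H_2,H_1)$.

\begin{thm}
If the family {\rm (\ref{graph})} is essentially injective, then
$$\inf_F\, r_\sigma(T+BFC)=\sup\{\min(|\lambda|,|\mu|):\lambda,\mu\mbox{ is an unavoidable pair}\},$$
with the convention $\sup\emptyset=0$.
\end{thm}

\noindent{\sl Proof.} The inequality $\ge$ is clear. Let $N_F=\{(Fy,y):y\in H_2\}$. The operator $I-z(T+BFC)$ is invertible if and only if
$$\begin{pmatrix} I-zT&-B\\ -zFC&I\end{pmatrix}$$
is invertible, that is, if and only if $z\in\Lambda$ and $M_z\dotplus N_F=H_1\oplus H_2$.

Let $\rho$ be larger than the supremum and let $K=\{z:|z|\le1/\rho\}$. Then $K\subset\Lambda$, and every two of the subspaces $M_z$, $z\in K$, have a common complement. By Corollary \ref{plane} all of them have one. Being a complement of $M_0=H_1\oplus\{0\}$, it is of the form $N_F$. For this $F$ we have $r_\sigma(T+BFC)<\rho$. \qed

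\section{From analytic complements to fixed complements}

\subsection{Bungart's theorems}

We shall use the following known results. Here $\mathcal B$ is a Banach space.

\begin{itemize}
\item[(B1)] A continuous map $h$ from a complex space to $\mathcal B$ is analytic if $\ell\circ h$ is analytic for every $\ell\in\mathcal B^*$.
\item[(B2)] Let $X$ be a Stein space. Analytic $\mathcal B$-valued functions on closed analytic subsets extend to $X$. If $\mathcal J$ is a coherent ideal sheaf and $h$ is analytic near its zero set, there is an analytic $\tilde h:X\to\mathcal B$ with $\tilde h\equiv h$ modulo $\mathcal J$. This means that, near each point of the zero set, $\tilde h-h$ is a finite sum of products of sections of $\mathcal J$ and analytic $\mathcal B$-valued functions.
\item[(B3)] An analytic family on a Stein space is the range of a globally defined analytic idempotent.
\item[(B4)] If moreover all its members are infinite dimensional, it is the range of an analytic function whose values are bounded below operators defined on $\ell^2$.
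\end{itemize}

For (B1) and (B2) see \cite{Bu1}. Statement (B3), due to Shubin \cite{Shu} for manifolds, follows from Theorem B for Banach bundles \cite{Bu2}, \cite{Lei}. Statement (B4) is the Oka principle of \cite{Bu2} combined with Kuiper's theorem \cite{Kui}.

We also need Narasimhan's theorem \cite{Nar} that a complex space is Stein if and only if its normalization is. Standard facts on coherent sheaves and finite maps are taken from \cite{GrRe}. Among them is the Noether property: the subsheaf generated by any set of global sections of a coherent sheaf is locally generated by finitely many of them.

\subsection{Complements in a larger space}

An analytic map is an {\sl immersion} if its differential is injective on every Zariski tangent space. The next theorem is the central construction of the paper.

\begin{thm}\label{large}
Let $X$ be a Stein space and let $x\mapsto V_x$ be an immersion of $X$ in $\Gr(\cH)$ such that $V_x\ne\cH$ for all $x$, and $V_w\not\subset V_x$ for all $w\ne x$. Let $K$ be a compact space, and let $p:K\to X$ and $K\ni t\mapsto M_t\in\Gr(H)$ be continuous. Suppose that there is an analytic family $(N_x)$ on $X$ with
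$$M_t\dotplus N_{p(t)}=H,\qquad t\in K .$$
Then the subspaces $M_t\oplus(V_{p(t)}\otimes\ell^2)$, $t\in K$, have a common complement in $H\oplus(\cH\otimes\ell^2)$.
\end{thm}

In the proof of Theorem \ref{main}, $X$ will be the family $(M_z)$ itself, taken modulo compact operators. This space may be singular even when $Y$ is a disc. The family $(N_x)$ is supplied by the following result.

\begin{thm}\label{descent}
Let $p:D\to X$ be a finite holomorphic surjection between finite dimensional Stein spaces which is injective outside a finite set. Let $(M_z)$ be an analytic family on $D$ having a common complement over each fiber of $p$. Then there is an analytic family $(N_x)$ on $X$ with $M_z\dotplus N_{p(z)}=H$ for all $z\in D$.
\end{thm}

The complex structure of $X$ comes from the next lemma. It is a special case of the direct image theorem with infinite dimensional target (see \cite{Maz}), and we include a proof.

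\begin{lem}\label{image}
Let $f$ be an analytic map from a complex space $D$ to $\Gr(\cH)$, and let $Z$ be a nonempty finite set of isolated points of a fiber $f^{-1}(a)$. Then $Z$ has arbitrarily small open neighborhoods $D_0$ with the following property. There is an analytic map $\lambda$ from a neighborhood of $f(D_0)$ to some $\C^n$ such that
\begin{itemize}
\item[a)] $\lambda f$ is a finite map of $D_0$ onto an analytic subset $X_0$ of a ball;
\item[b)] $\lambda:f(D_0)\to X_0$ is bijective and its inverse $h:X_0\to\Gr(\cH)$ is analytic.
\end{itemize}
\end{lem}

Since $\lambda h$ is the identity, $h$ is an immersion. Two such charts $\lambda,\lambda'$ are compatible, because $\lambda'h$ is analytic.
\medskip

\noindent{\sl Proof.} Using a chart, we may assume that $f$ takes values in a Banach space $\mathcal B$ and that $a=0$. Let $\mathcal R=\bigoplus_{z\in Z}\cO_{D,z}$. For a tuple $\lambda=(\ell_1,\dots,\ell_n)$ of elements of $\mathcal B^*$, let $\mathcal R_\lambda\subset\mathcal R$ be the image of $\cO_{\C^n,0}$ under composition with $\lambda f$.

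By the Noether property there is a tuple $\lambda_0$ such that the points of $Z$ are isolated zeros of $\lambda_0f$. Then $\mathcal R$ is a finite module over the Noetherian ring $\mathcal R_{\lambda_0}$. Among the submodules $\mathcal R_\lambda$, with $\lambda$ extending $\lambda_0$, choose a maximal one. It contains the germ of $\ell f$ for every $\ell\in\mathcal B^*$.

Choose a small neighborhood $D_0$ of $Z$ and a ball $\Delta$ such that $g=\lambda f:D_0\to\Delta$ is finite and $g^{-1}(0)=Z$. Put $X_0=g(D_0)$. The functions $\ell f$ define sections of the coherent sheaf $g_*\cO_{D_0}/\cO_{X_0}$ whose germs at $0$ vanish. By the Noether property they all vanish on one smaller ball, with which we replace $\Delta$. Now every $\ell f$ is the pull-back of an analytic function on $X_0$. Hence $f=hg$, where $h$ is weakly analytic. It is continuous because $g$ is closed, so it is analytic by (B1). Finally $\lambda hg=g$, which gives b). \qed

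\subsection{Proof of Theorem \ref{large}}

Every compact subset of a Stein space has a neighborhood isomorphic to a closed analytic subset of a polydisc. We may therefore assume that $X$ is a closed analytic subset of $R\D^n$, where $R>1$, and that $p(K)\subset X_1:=X\cap\D^n$.
\medskip

{\it The model space.\/} Let $S_1,\dots,S_n$ be the backward shifts on $\ell^2(\N^n)$, where $\N=\{0,1,\dots\}$. For $x\in\D^n$ let $k_x=(x^\alpha)_{\alpha\in\N^n}$, so that $S_ik_x=x_ik_x$. Let $E$ be the closed linear span of $\{k_x:x\in X_1\}$, and let $E_0=\{\xi\in E:\xi_0=0\}$. Then $E$ is invariant under each $S_i$, and
\begin{equation}\label{split}
E=E_0\dotplus\C k_x,\qquad x\in X_1 .
\end{equation}
The transpose of the column $(S_i-x_iI)_i$ on $\ell^2(\N^n)$ is the map $(f_i)\mapsto\sum(w_i-x_i)f_i$ from $H^2(\D^n)^n$ to $H^2(\D^n)$. Dividing in one variable at a time, we see that its range consists of all functions vanishing at $x$. So the column has closed range and kernel $\C k_x$. Consequently there is $c_x>0$ with
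\begin{equation}\label{shift}
\sum_i\|(S_i-x_iI)\xi\|\ge c_x\|\xi\|,\qquad\xi\in E_0 .
\end{equation}

Fix $r$ with $1<r<R$. Let $a$ be an analytic function on $X\cap r\D^n$ with values in a Hilbert space $\cH'$. By (B2) it is the restriction of a power series $\sum a_\alpha w^\alpha$ with $\sum\|a_\alpha\|<\infty$. The formula $a(S)\xi=\sum a_\alpha\otimes S^\alpha\xi$ defines a bounded operator from $E$ to $\cH'\otimes E$, and
$$a(S)k_w=a(w)\otimes k_w,\qquad w\in X_1 .$$
Thus $a(S)$ does not depend on the series chosen, and $a\mapsto a(S)$ is multiplicative on scalar functions.
\medskip

{\it Construction of $W$.\/} By (B3) there is an analytic idempotent $Q(x)$ on $X$ with range $V_x$. Put $\cH'=\cH\otimes\ell^2$ and $V'_x=V_x\otimes\ell^2$. With orthonormal bases $(e_j)$ of $\cH$ and $(\delta_j)$ of $\ell^2$, define
$$m(w)=\sum_j2^{-j}Q(w)e_j\otimes\delta_j\in V_w',\qquad W=m(S):E\to\cH'\otimes E .$$
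Then
\begin{equation}\label{kill}
Wk_x\in V'_x\otimes E,\qquad x\in X_1 .
\end{equation}
We claim that for each $x\in X_1$ there is $c_x'>0$ such that
\begin{equation}\label{below}
\dist(W\xi,V'_x\otimes E)\ge c_x'\|\xi\|,\qquad\xi\in E_0 .
\end{equation}

Consider the functions $g_y(w)=\langle m(w),y\rangle$, where $y\in\cH'$ is orthogonal to $V'_x$. They all vanish at $w$ if and only if $V_w\subset V_x$, that is, if and only if $w=x$.

For $w$ near $x$, write $V_w$ as the graph of $\Phi(w):V_x\to V_x^\perp$, and let $P=P_{V_x}$. Then $(I-P)Q(w)=\Phi(w)PQ(w)$ and $\Phi(x)=0$. For a nonzero Zariski tangent vector $v$ at $x$ we get
$$(I-P)\,dQ(v)=d\Phi(v)\,Q(x)\ne0 .$$
So $dg_y(v)\ne0$ for some $y$. By Nakayama's lemma the germs of the $g_y$ generate the maximal ideal of $\cO_{X,x}$.

Thus the $g_y$ generate the ideal sheaf of the point $x$. By compactness, finitely many of them, say $g_{y_1},\dots,g_{y_s}$, generate it on $X\cap r\D^n$. Cartan's Theorem B gives analytic functions $a_{ij}$ on $X\cap r\D^n$ with $w_i-x_i=\sum_ja_{ij}(w)g_{y_j}(w)$. Therefore
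$$S_i-x_iI=\sum_ja_{ij}(S)g_{y_j}(S)\quad\mbox{on }E .$$
Now $g_y(S)=(\langle\cdot,y\rangle\otimes I)W$, and $\langle\cdot,y\rangle\otimes I$ vanishes on $V'_x\otimes E$. Hence $\|g_y(S)\xi\|\le\|y\|\dist(W\xi,V'_x\otimes E)$, and (\ref{below}) follows from (\ref{shift}).

By (\ref{below}), the sum $\Sigma_x=(V_x'\otimes E)+WE_0$ is direct and closed. For $x$ near a given point $b\in X_1$, it is the range of
$$(V'_b\otimes E)\oplus E_0\ni(\zeta,\xi)\longmapsto(Q(x)\otimes I)\zeta+W\xi ,$$
which is bounded below and analytic in $x$. So $(\Sigma_x)$ is an analytic family on $X_1$. By (B3) it has an analytic family of complements $(\Sigma'_x)$ in $\cH'\otimes E$.
\medskip

{\it Construction of $U$.\/} For $t\in K$ and $x=p(t)$, set
$$\tilde H=H\oplus\cH'\oplus(\cH'\otimes E\otimes\ell^2),\qquad \tilde M_t=M_t\oplus V_x'\oplus(V_x'\otimes E\otimes\ell^2).$$
A unitary operator independent of $t$ carries $\tilde M_t$ onto $M_t\oplus(V_x\otimes\ell^2)$. It is therefore enough to find a common complement of the $\tilde M_t$.

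Let $\tilde W:E\otimes\ell^2\to\tilde H$ be the operator $W\otimes I$, with values in the third summand. The subspaces
$$C_x=N_x\oplus(\ker Q(x)\otimes\ell^2)\oplus(\Sigma'_x\otimes\ell^2),\qquad x\in X_1,$$
form an analytic family. They are infinite dimensional because $V_x\neq\cH$, and
$$\tilde H=\tilde M_t\dotplus\tilde W(E_0\otimes\ell^2)\dotplus C_{p(t)},\qquad t\in K .$$
By (B4) there is an analytic $u:X_1\to L(\ell^2,\tilde H)$ such that $u(x)$ is an isomorphism onto $C_x$. Let $q_t$ be the orthogonal projection onto $\tilde M_t^\perp$. Then
$$\Theta_t(\xi,\eta)=q_t\bigl(\tilde W\xi+u(p(t))\eta\bigr)$$
is an isomorphism of $(E_0\otimes\ell^2)\oplus\ell^2$ onto $\tilde M_t^\perp$. By continuity and compactness, $\sup_t\|\Theta_t^{-1}\|<\infty$.

These two properties of $\Theta_t$ persist under a perturbation of $u$ which is uniformly small on $p(K)$. Extending $u$ to $\D^n$ by (B2) and truncating its Taylor series, we may thus assume that $u(x)=\sum u_\alpha x^\alpha$ is a polynomial. Regard the elements of $E\otimes\ell^2$ as sequences $(\xi_\alpha)$ with terms in $\ell^2$, and define the bounded operator
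$$U:E\otimes\ell^2\to\tilde H,\qquad U\xi=\sum u_\alpha\xi_\alpha .$$
It satisfies
\begin{equation}\label{fill}
U(k_x\otimes\eta)=u(x)\eta,\qquad x\in X_1,\ \eta\in\ell^2 .
\end{equation}

{\it The common complement.\/} Let $\varepsilon>0$ and $x=p(t)$. By (\ref{split}), the map $(\xi,\eta)\mapsto\xi+\varepsilon^{-1}k_x\otimes\eta$ is an isomorphism of $(E_0\otimes\ell^2)\oplus\ell^2$ onto $E\otimes\ell^2$. By (\ref{kill}) and (\ref{fill}),
$$q_t(\tilde W+\varepsilon U)(\xi+\varepsilon^{-1}k_x\otimes\eta)=\Theta_t(\xi,\eta)+\varepsilon q_tU\xi .$$
Choose $\varepsilon$ with $\varepsilon\|U\|\sup_t\|\Theta_t^{-1}\|<1$. Then $q_t(\tilde W+\varepsilon U)$ is an isomorphism of $E\otimes\ell^2$ onto $\tilde M_t^\perp$ for every $t\in K$. Hence the range of $\tilde W+\varepsilon U$ is closed and is a complement of every $\tilde M_t$. \qed

\subsection{Proof of Theorem \ref{descent}}

We use induction on $\dim X$. In dimension zero the conclusion is the hypothesis.

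Let $\dim X>0$. Let $\mathcal I\subset\cO_X$ be the conductor, that is, the annihilator of the coherent sheaf $p_*\cO_D/\cO_X$, and let $X'$ be its zero set. Then $p$ is biholomorphic over $X\setminus X'$. A holomorphic bijection between manifolds is biholomorphic, so $X'$ is contained in the union of a finite set, the singular set of $X$, and the image of the singular set of $D$. Thus $\dim X'<\dim X$. If $X'$ is empty, (B3) gives the result.

Otherwise, the induction hypothesis for $p^{-1}(X')\to X'$ gives an analytic family $(N'_x)$ on $X'$. Write it as the range of an analytic idempotent, extend this function to $X$ by (B2), and take its Riesz projection for the circle $|\zeta-1|=1/2$. This extends $(N'_x)$ analytically to a neighborhood $O$ of $X'$. Since $p$ is closed, we can shrink $O$ so that $M_z\dotplus N'_{p(z)}=H$ for all $z\in p^{-1}(O)$. Let $Q'(z)$ be the idempotent onto $M_z$ along $N'_{p(z)}$.

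The ideal sheaf $\mathcal J=\mathcal I\cdot\cO_D$ has zero set $p^{-1}(X')$. By (B2) there is an analytic $R:D\to L(H)$ with $R\equiv Q'$ modulo $\mathcal J$. Let $Q_0$ be an analytic idempotent on $D$ with range $M_z$, and put
$$Q=Q_0+Q_0R(I-Q_0).$$
This is again an idempotent with range $M_z$. Since $Q'=Q_0+Q_0Q'(I-Q_0)$, we have $Q\equiv Q'$ modulo $\mathcal J$.

It remains to show that $\ker Q(z)$ depends only on $p(z)$, and does so analytically. This is clear over $X\setminus X'$. Near a point of $X'$, write $N'_x=\ran\nu(x)$, with $\nu$ analytic and bounded below. The operator
$$(I-Q(z))\nu(p(z))=\nu(p(z))-\bigl(Q(z)-Q'(z)\bigr)\nu(p(z))$$
is bounded below and has range $\ker Q(z)$. Its last term is zero modulo $\mathcal J$, and $p_*\mathcal J=\mathcal I\cdot p_*\cO_D\subset\cO_X$. So every continuous linear functional takes this operator function to the pull-back of an analytic function on $X$. The operator function therefore descends to $X$. The descended function is continuous because $p$ is closed, and analytic by (B1). We may set $N_{p(z)}=\ker Q(z)$. \qed

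\subsection{Proof of Theorem \ref{main}}

Assume (ii). Choose a Stein open set $D\supset K$ which is relatively compact in $\Omega$. It is finite dimensional and contains only finitely many pairs $z\neq w$ with $M_z\sim M_w$. If all the $M_z$, $z\in D$, are equivalent, then $D$ is finite and Lemma \ref{pairs} b) applies. We exclude this case. In particular, $H$ is infinite dimensional.
\medskip

{\it The family modulo compact operators.\/} Let $\mathcal A$ be the separable C$^*$-algebra generated by $I$, the compact operators and the projections $P_z$, $z\in D$. Let $\pi$ be a unital representation of $\mathcal A$ on a separable space $\cH$ whose kernel is the ideal of compact operators. Put $f(z)=\ran\pi(P_z)$.

For $z$ near a point $b$, the idempotent onto $M_z$ along $M_b^\perp$ is analytic in $z$. It is equal to
$$P_zP_b\bigl(I-(P_z-P_b)^2\bigr)^{-1},$$
so it belongs to $\mathcal A$. Its image under $\pi$ is an analytic idempotent with range $f(z)$. Thus $f:D\to\Gr(\cH)$ is analytic. Moreover, $f(w)\subset f(z)$ means that $M_w\prec M_z$. By Lemma \ref{pairs} a),
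\begin{equation}\label{anti}
f(w)\subset f(z)\iff M_w\sim M_z\iff f(w)=f(z).
\end{equation}

Let $p:D\to X$ be the topological quotient map which identifies the points of each fiber of $f$. Only finitely many points are identified, so $X$ is Hausdorff and $p$ is closed with finite fibers. Write $f(z)=V_{p(z)}$.

Apply Lemma \ref{image} with $Z$ a fiber of $p$. A small neighborhood $D_0$ of $Z$ is a union of fibers, so $p(D_0)$ is open. The map $x\mapsto\lambda(V_x)$ is a continuous bijection of $p(D_0)$ onto $X_0$, and it is closed because $\lambda f$ is finite. These charts make $X$ a complex space for which $p$ is holomorphic and $x\mapsto V_x$ is an immersion.

Apart from finitely many isolated points, $D$ and $X$ have the same normalization. Hence $X$ is Stein. By (\ref{anti}), $V_w\not\subset V_x$ for $w\ne x$. Since $X$ has more than one point, this also shows that $V_x\ne\cH$.

By Lemma \ref{pairs} b), the family $(M_z)$ has a common complement over each fiber of $p$. Theorem \ref{descent} and then Theorem \ref{large} give a common complement $\tilde N$ of the subspaces
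$$M_z\oplus(f(z)\otimes\ell^2),\qquad z\in K .$$

{\it Return to $H$.\/} The representation $\pi\otimes I$ is unital, acts on a separable space and vanishes on the compact operators. By Voiculescu's theorem \cite{Voi} there are unitary operators $\Gamma_j:H\to H\oplus(\cH\otimes\ell^2)$ such that
$$\|\Gamma_ja\Gamma_j^*-a\oplus(\pi(a)\otimes I)\|\to0,\qquad a\in\mathcal A .$$
The convergence is uniform on the compact set $\{P_z:z\in K\}$. For large $j$, the subspace $\tilde N$ is therefore a complement of every $\Gamma_jM_z$, $z\in K$. So $\Gamma_j^*\tilde N$ is a common complement of the $M_z$, $z\in K$, and (i) is proved.
\medskip

{\it The converse.\/} Let $Y$ be holomorphically convex and let $N$ be a common complement over $K$. Put $\Omega=\{z\in Y:M_z\dotplus N=H\}$. We have only to show that this open set is Stein. The idempotent onto $M_z$ along $N$ is
$$Q(z)=(P_{N^\perp}|M_z)^{-1}P_{N^\perp},$$
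and it is analytic on $\Omega$. A norm limit of invertible operators with uniformly bounded inverses is invertible. Hence each set $\{z\in\Omega:\|Q(z)\|\le c\}$ is closed in $Y$.

The holomorphic hull in $\Omega$ of a compact set is contained in one of these sets and also in its hull in $Y$. It is therefore compact, and $\Omega$ is holomorphically convex. On a compact connected analytic subset of $\Omega$ the function $Q$ is constant, so such a subset is a point by essential injectivity. A holomorphically convex space without compact analytic subsets of positive dimension is Stein. \qed

\subsection{Proof of Theorem \ref{ampl}}

Two nested subspaces with a common complement are equal, and an analytic operator function on a compact connected Riemann surface is constant. So a) and b) are necessary.

Assume a) and b), and write $f(z)=M_z$. We may suppose that $f$ is not constant, so that its fibers are discrete. The set
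$$\mathcal Z=\{(z,w)\in Y\times Y:f(z)=f(w)\}$$
is analytic, and its isolated points form a locally finite set. Choose a relatively compact open set $D\supset K$ such that $K\times\partial D$ contains none of these isolated points.

Let $z\in K$ and $a=f(z)$. Apply Lemma \ref{image} to $Z=f^{-1}(a)\cap D$, with $D_0\subset D$. We claim that $f(D_0)$ is a neighborhood of $a$ in $f(\overline D)$.

Let $w\in\partial D$ and $f(w)=a$. Then $(z,w)$ is not isolated in $\mathcal Z$, so $\mathcal Z$ contains a nonconstant analytic disc $(\alpha,\beta)$ centered at $(z,w)$. Since the fibers of $f$ are discrete, $\beta$ is nonconstant and hence open. Thus $f$ maps some open neighborhood of $w$ into $f(D_0)$. Removing $D_0$ and these neighborhoods from $\overline D$ leaves a compact set whose image does not contain $a$. This proves the claim.

The charts of Lemma \ref{image} therefore make an open neighborhood $X$ of $f(K)$ in $f(\overline D)$ a complex space of pure dimension one, immersed in $\Gr(H)$. The pairs with $M\subsetneq M'$ form a closed subset of $\Gr(H)\times\Gr(H)$, defined by $P_{M'}P_M=P_M$ and $\|P_M-P_{M'}\|=1$. By a) we can shrink $X$ so that none of its members contains another. In particular, none is equal to $H$.

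By b), applied to normalizations, each compact irreducible component of $X$ has a point outside $f(K)$. Remove one such point from each of them. The normalization of the remaining space is a disjoint union of open Riemann surfaces, so this space is Stein by the theorems of Behnke--Stein and Narasimhan. Now apply Theorem \ref{large} to its inclusion in $\Gr(H)$, with $p=f|K$ and with the first summand equal to $\{0\}$. We obtain a common complement of the subspaces $M_z\otimes\ell^2$, $z\in K$. \qed

\begin{thebibliography}{99}

\bibitem{All} G. R. Allan, {\it Holomorphic vector-valued functions on a domain of holomorphy}, J. London Math. Soc. 42 (1967), 509--513.

\bibitem{AnCh} E. Andruchow and E. Chiumiento, {\it Subspaces with or without a common complement}, arXiv:2412.18113.

\bibitem{ApCl} C. Apostol and K. Clancey, {\it On generalized resolvents}, Proc. Amer. Math. Soc. 58 (1976), 163--168.

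\bibitem{AFHV} C. Apostol, L. A. Fialkow, D. A. Herrero and D. Voiculescu, {\it Approximation of Hilbert Space Operators, II}, Pitman, Boston, 1984.

\bibitem{BaMb} C. Badea and M. Mbekhta, {\it Compressions of resolvents and maximal radius of regularity}, Trans. Amer. Math. Soc. 351 (1999), 2949--2960.

\bibitem{Bra} J. Bra\v{c}i\v{c}, {\it Collineations of the diamond lattice in a Hilbert space}, arXiv:2611.25622.

\bibitem{Bu1} L. Bungart, {\it Holomorphic functions with values in locally convex spaces and applications to integral formulas}, Trans. Amer. Math. Soc. 111 (1964), 317--344.

\bibitem{Bu2} L. Bungart, {\it On analytic fiber bundles, I}, Topology 7 (1968), 55--68.

\bibitem{Gol} Y. Golovanov, {\it Left resolvents, spectral-radius attainment, and Fredholm complements}, arXiv:2612.01406.

\bibitem{GrRe} H. Grauert and R. Remmert, {\it Coherent Analytic Sheaves}, Springer, Berlin, 1984.

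\bibitem{Kui} N. H. Kuiper, {\it The homotopy type of the unitary group of Hilbert space}, Topology 3 (1965), 19--30.

\bibitem{LaTr} M. Lauzon and S. Treil, {\it Common complements of two subspaces of a Hilbert space}, J. Funct. Anal. 212 (2004), 500--512.

\bibitem{Lei} J. Leiterer, {\it Banach coherent analytic Fr\'echet sheaves}, Math. Nachr. 85 (1978), 91--109.

\bibitem{LoPa} W. E. Longstaff and O. Panaia, {\it On complementary subspaces of Hilbert space}, Proc. Amer. Math. Soc. 126 (1998), 3019--3026.

\bibitem{Maz} P. Mazet, {\it Analytic Sets in Locally Convex Spaces}, North-Holland, Amsterdam, 1984.

\bibitem{Nar} R. Narasimhan, {\it A note on Stein spaces and their normalisations}, Ann. Scuola Norm. Sup. Pisa (3) 16 (1962), 327--333.

\bibitem{Noe} F. Noethen, {\it Well-separating common complements of a sequence of subspaces of the same codimension in a Hilbert space are generic}, arXiv:1906.08514.

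\bibitem{PiTa} P. Piccione and D. V. Tausk, {\it Complementary Lagrangians in infinite dimensional symplectic Hilbert spaces}, arXiv:math/0410031.

\bibitem{Sap} P. Saphar, {\it Sur les applications lin\'eaires dans un espace de Banach, II}, Ann. Sci. \'Ecole Norm. Sup. (3) 82 (1965), 205--240.

\bibitem{Shu} M. A. Shubin, {\it On holomorphic families of subspaces of a Banach space}, Integral Equations Operator Theory 2 (1979), 407--420.

\bibitem{Voi} D. Voiculescu, {\it A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

\end{thebibliography}

\end{document}
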